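\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\hh}{\mathfrak h}
\newcommand{\vv}{\mathfrak v}
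\newcommand{\pp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\tC}{\widetilde C}

\title[Lattice cohomology of curves and Heegaard Floer homology]{The lattice cohomology of a plane curve singularity is the Heegaard Floer homology of a three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The analytic lattice cohomology of curve singularities is usually described as an analogue of Heegaard Floer theory. We prove that for every plane curve, and more generally for every reduced curve on a rational surface singularity, it is the topological lattice cohomology of an explicit plumbing tree. Hence it is the Heegaard Floer homology of a rational homology sphere in one spin$^c$ structure.

The same proof identifies the analytic and topological lattice cohomologies of a family of double points. We also show that lattice cohomology is a complete embedded topological invariant of plane curves with smooth branches and many tangents, and that it does not determine the graded root of an arbitrary curve.
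\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Three versions of lattice cohomology appear in this paper. The \emph{topological} one is attached to a negative definite plumbing tree \cite{N08}. By a theorem of Zemke \cite{Z}, it computes the Heegaard Floer homology of the plumbed three-manifold. The \emph{analytic} lattice cohomology of a normal surface singularity categorifies the geometric genus \cite{ANsurf}. The one of a reduced curve singularity, denoted by $\bH^*(C,o)$, categorifies the delta invariant \cite{ANcurve}.

The known connection between $\bH^*(C,o)$ and Floer theory is indirect. For a plane curve, the Hilbert function determines the link Floer homology \cite{GN}, and a spectral sequence leads from the latter to lattice homology \cite{Nfilt}. In the overview of Kubasch and Schefler \cite[subsection 1.1]{KS}, the comparison of $\bH^*(C,o)$ with the topological theory of surface singularities is marked as work in progress. The more recent map of these theories by N\'emethi and Schefler \cite[Figure 1]{NS} has no arrow between the two.

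\subsection{Curves and three-manifolds}
Our main result supplies this comparison as an isomorphism. It allows any number of branches, and it covers curves of arbitrarily large embedding dimension.

\begin{theorem}\normalfont\textbf{[Theorem \ref{thm:main}, Corollary \ref{cor:HF}]} \itshape
Let $(C,o)$ be a reduced curve in $(\bC^2,o)$, or on any rational surface singularity. There is an explicit negative definite plumbing tree $\Gamma_C$ with a characteristic element $k_C$ such that
$$\bH^*(C,o)\cong\bH^*(\Gamma_C,k_C)$$
as bigraded $\bZ[U]$-modules, and the graded roots agree as well. Consequently, the lattice homology of $(C,o)$ with $\bZ/2$ coefficients is $HF^-(M_C,\mathfrak s_C)$ for a rational homology sphere $M_C$ with a spin$^c$ structure $\mathfrak s_C$.
\end{theorem}

\noindent The tree is built from a resolution graph by inserting a $(-2)$-vertex into each edge, attaching $(-2)$-leaves and changing the Euler numbers. If $C$ is planar, then $M_C$ is the double cover of $S^3$ branched along an algebraic link, in general different from the link of $C$.

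For a single plane branch, weight functions of this shape are known from surgeries along connected sums of algebraic knots, see \cite{BN}. For curves on rational surface singularities, the theorem lifts to cohomology the result of \cite{CLMN} that the delta invariant is determined by the embedded topology.

\subsection{Double points}
\'Agoston and N\'emethi compare the analytic and topological theories of surface singularities in \cite{ANsurf}. The two differ in general. Our method gives a family for which they agree, although the graphs have arbitrarily many nodes and the higher cohomology need not vanish.

\begin{theorem}\normalfont\textbf{[Theorem \ref{thm:double}]} \itshape
Suppose that the reduced germ $g(x,y)$ vanishes to odd order along every exceptional curve of some embedded resolution. Then the analytic lattice cohomology of $\{z^2=g\}$ is isomorphic to its topological lattice cohomology in the canonical spin$^c$ structure.
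\end{theorem}

\subsection{Embedded topological type and graded roots}
Kubasch and Schefler proved that $\bH^*$ is a complete invariant of irreducible plane curves, and that it is not complete for reducible ones \cite{KS}. We prove completeness at the opposite extreme.

\begin{theorem}\normalfont\textbf{[Theorem \ref{thm:torelli}]} \itshape
Among plane curves with smooth branches, $\bH^*$ determines the embedded topological type of every curve whose multiplicity $m$ and delta invariant $\delta$ satisfy $\delta<\binom m2+\frac m4$.
\end{theorem}

\noindent Every curve with smooth branches enters this range after enough generic lines are added. It follows that the topological type of \emph{any} plane curve is determined by the lattice cohomology of one explicit stabilization (Corollary \ref{cor:stable}). We do not classify all reducible plane curves up to isomorphism of $\bH^*$. Finally, we disprove the conjecture of \cite[subsection 3.3]{KS} that $\bH^0$ determines the graded root of every curve singularity.

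\subsection{Structure of the paper}
Section 2 collects the definitions. The main theorem is proved in section 3. Double points are treated in section 4, the embedded topological type in section 5, and graded roots in section 6.

\section{Lattice cohomology of curves and of plumbing trees}

\subsection{}
Decompose $\bR^s$ into unit cubes with vertices in $\bZ^s$. For a function $\phi$ on the lattice points, let $S_n(\phi)$ be the union of the closed cubes all of whose vertices satisfy $\phi\le n$.

A \emph{tower} is an increasing sequence $(S_n)_{n\in\bZ}$ of finite cubical complexes. Its lattice cohomology is $\bigoplus_{p,n}H^p(S_n,\bZ)$, where $H^p(S_n,\bZ)$ has weight $2n$ and $U$ acts by restriction. Its graded root records the connected components of the spaces $S_n$ and their inclusions.

Two towers are \emph{equivalent} if they are joined by a chain of maps which commute with the inclusions and are homotopy equivalences on each level. Equivalent towers have the same lattice cohomology and the same graded root.

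\begin{definition}\cite{ANcurve}
Let $(C,o)$ be a reduced curve germ, and let $\vv_1,\dots,\vv_r$ be the valuations of its branches. For $\ell\in\bZ^r$ set
$$\cF(\ell)=\{f\in\cO_{C,o}\mid \vv_i(f)\ge\ell_i\text{ for all }i\},\qquad \hh(\ell)=\dim\cO_{C,o}/\cF(\ell),\qquad w_0(\ell)=2\hh(\ell)-|\ell|,$$
where $|\ell|=\sum_i\ell_i$. The tower of the curve is $S_n(C)=S_n(w_0)\cap\bR^r_{\ge0}$, and $\bH^*(C,o)$ is its lattice cohomology.
\end{definition}

\begin{definition}\cite{N08}
Let $\Gamma$ be a negative definite plumbing tree of spheres, and let $k$ be a characteristic element of its lattice. Put $\chi_k(l)=-l\cdot(l+k)/2$ and $S_n(\Gamma,k)=S_n(\chi_k)$. The lattice cohomology of this tower is $\bH^*(\Gamma,k)$.
\end{definition}

\begin{theorem}\cite{Z}\label{thm:zemke}
Let $M$ be the plumbed manifold of $\Gamma$, let $\mathfrak s$ be the spin$^c$ structure corresponding to $k$, and let $\bF=\bZ/2$. Then
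$HF^-(M,\mathfrak s)\cong\bigoplus_{p,n}H_p(S_n(\Gamma,k),\bF)$
as relatively graded $\bF[U]$-modules, with $H_p(S_n)$ placed in degree $p-2n$.
\end{theorem}

\noindent Our equivalences of towers all come from the following standard fact.

\begin{lemma}\label{lem:fibre}
Let $P'\subseteq P\subset\bR^a\times\bR^b$ be finite cubical complexes, and consider their fibres over the points of $\bR^a$.
\begin{itemize}
\item[a)] If all nonempty fibres of $P$ are contractible, then the projection of $P$ onto its image is a homotopy equivalence.
\item[b)] If $P'\hookrightarrow P$ is a homotopy equivalence on each fibre, then it is a homotopy equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
The fibre $P_\square$ is constant over the interior of a cube $\square$. Thus $P$ is built by attaching the spaces $\square\times P_\square$ along $\partial\square\times P_\square$, in order of increasing dimension. Apply the gluing lemma for homotopy equivalences at each step.
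\end{proof}

\section{The plumbing tree of a curve singularity}

\subsection{}
Let $(X,o)$ be a rational surface singularity, possibly smooth, and let $(C,o)\subset(X,o)$ be a reduced curve. Fix a resolution $Y\to X$ with nonempty exceptional curve $E=\sum_{v\in\cV}E_v$ on which the strict transform $\tC$ is smooth. We do not require $\tC$ to be transversal to $E$. The curves $E_v$ are rational and their dual graph $\Gamma$ is a tree. Write $b_v=-E_v^2$, and let $\kappa_v$ be the valency of $v$ in $\Gamma$.

\begin{definition}\label{def:graph}
For a divisor $\Delta$ on $Y$ set
$$a_v=\Delta\cdot E_v,\qquad \nu_v=b_v+2a_v-\kappa_v .$$
The plumbing tree $\Gamma_\Delta$ is obtained from $\Gamma$ in three steps.
\begin{enumerate}
\item Give the vertex $v$ the Euler number $-\frac12(b_v+\kappa_v+|\nu_v|)$.
\item Insert a $(-2)$-vertex into every edge.
\item Attach $|\nu_v|$ leaves with Euler number $-2$ to $v$. Call them \emph{negative} if $\nu_v<0$.
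\end{enumerate}
The characteristic element $k_\Delta$ has value $-2$ on the negative leaves. On all other vertices it agrees with the canonical class of $\Gamma_\Delta$. For $\Delta=\tC$ we write $\Gamma_C$ and $k_C$.
\end{definition}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
The tree $\Gamma_C$ is negative definite, and the towers $S_n(C)$ and $S_n(\Gamma_C,k_C)$ are equivalent. In particular $\bH^*(C,o)\cong\bH^*(\Gamma_C,k_C)$ as bigraded $\bZ[U]$-modules, and the graded roots are isomorphic.
\end{theorem}

\noindent Together with Theorem \ref{thm:zemke}, this gives:

\begin{corollary}\label{cor:HF}
Let $M_C$ be the rational homology sphere plumbed along $\Gamma_C$, and let $\mathfrak s_C$ correspond to $k_C$. Then, as relatively graded $\bF[U]$-modules,
$$HF^-(M_C,\mathfrak s_C)\cong\bigoplus_{p,n}H_p(S_n(C),\bF).$$
\end{corollary}

\begin{example}\label{ex:graphs}
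a) Let $C$ consist of $r$ lines on the cone over the rational normal curve of degree $b$. For $b=1$ this is the planar $r$-fold point. The tree $\Gamma_C$ is a star with central Euler number $-(b+r)$ and $b+2r$ leaves.

b) For $(x^2-y^4)(y^2-x^4)=0$, three blow-ups give a chain with $(b_v)=(1,3,1)$ and $(a_v)=(2,0,2)$. Thus $\Gamma_C$ has three nodes of Euler number $-3$, carrying $4$, $1$ and $4$ leaves.

c) For the plane branch with semigroup $\langle4,6,15\rangle$, four blow-ups give $(\nu_v)=(2,1,-1,4)$. Here one leaf is negative.
\end{example}

\subsection{Preliminaries on rational singularities}
Let $L=\bigoplus_v\bZ E_v$, and let $K$ be the canonical class of $Y$. For $A\in L$ put
$$\chi(A)=-\tfrac12A\cdot(A+K)=\sum_v\Big(A_v+b_v\binom{A_v}2\Big)-\sum_{uv}A_uA_v,$$
where the last sum runs over the edges of $\Gamma$. We have $\chi(E)=1$, and $\chi(A)\ge1$ for all $A>0$ by Artin's criterion \cite{Ar}. Moreover,
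\begin{equation}\label{eq:step}
\chi(A)-\chi(A-E_v)=-1-(A+K)\cdot E_v .
\end{equation}
This difference is a non-increasing function of each coordinate $A_u$ with $u\ne v$.

The next lemma is proved by Laufer's computation sequences \cite{La}, as they are used in \cite{N08}.

\begin{lemma}\label{lem:orthant}
Let $\cL$ be a line bundle on $Y$, let $\phi(A)=\chi(A)+A\cdot\cL$, and let $l\in L$.
\begin{itemize}
\item[a)] The space $S_n(\phi)\cap\{A\ge l\}$ is empty or contractible. The same holds for a sum $\phi_1(A_1)+\phi_2(A_2)$ of two such functions on $L\oplus L$.
\item[b)] If $H^1(Y,\cL)=0$, then, with codimensions taken in $H^0(Y\setminus E,\cL)$,
$$\operatorname{codim}H^0(Y,\cL(-l))=\operatorname{codim}H^0(Y,\cL)+\min_{A\ge l}\phi(A).$$
\end{itemize}
\end{lemma}

\begin{proof}
a) Suppose that $\phi(l+E_v)\le\phi(l)$. By (\ref{eq:step}), $\phi(A+E_v)\le\phi(A)$ for all $A\ge l$ with $A_v=l_v$. Hence pushing in the direction $E_v$ deformation retracts our space onto its part in $\{A\ge l+E_v\}$.

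Repeat this as long as possible. Since $\phi$ has finite sublevel sets, we stop at a cycle $s\ge l$ with $\phi(s+E_v)>\phi(s)$ for all $v$. Then
$$\phi(s+T)=\phi(s)+\chi(T)+\sum_v\mu_vT_v\qquad\text{with all }\mu_v\ge0 .$$
If $T>0$, then $T\cdot(T+K)<0$, so there is $v$ with $T_v>0$ and $(T+K)\cdot E_v<0$. By (\ref{eq:step}), $\phi(A-E_v)\le\phi(A)$ for all $A\le s+T$ with $A_v=s_v+T_v$. So the part of $S_n(\phi)$ in the box $[s,s+T]$ deformation retracts onto its part in $[s,s+T-E_v]$. Starting from a large $T$, we arrive at $S_n(\phi)\cap\{s\}$. In particular $\min_{A\ge l}\phi(A)=\phi(s)$.

The connectedness of $\Gamma$ was not used, so the argument also applies to two disjoint copies of $\Gamma$.

b) We have $\phi(l+E_v)-\phi(l)=1+\deg\cL(-l)|_{E_v}$. Hence the steps from $l$ to $s$ do not change the space of sections, and $\cL(-s)$ is nef. Nef line bundles on $Y$ have vanishing $H^1$ \cite[Theorem 12.1]{Li}. Choose $s'\ge\max(s,0)$ with $\cL(-s')$ nef. By Riemann--Roch, $H^0(\cL(-s'))$ has codimension $\phi(s')-\phi(s)$ in $H^0(\cL(-s))$ and codimension $\phi(s')$ in $H^0(\cL)$. The formula follows by subtraction.
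\end{proof}

We isolate the two properties of $\tC$ which will be needed, since we use them again in section \ref{sec:double}.

\begin{definition}
A divisor $\Delta$ on $Y$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $H^1(Y,\Omega^2_Y(\Delta))=0$, and
\item[(A2)] $T\cdot(T+E+K-\Delta)<0$ for every cycle $T>0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:adm}
The divisor $\tC$ is admissible.
\end{lemma}

\begin{proof}
Property (A1) follows from the residue sequence $0\to\Omega^2_Y\to\Omega^2_Y(\tC)\to\Omega^1_{\tC}\to0$, because $H^1(\Omega^2_Y)=0$ by Grauert--Riemenschneider vanishing and $\tC$ is Stein. Property (A2) follows from $T\cdot\tC\ge0$ and
\begin{equation}\label{eq:TE}
T\cdot(T+E+K)=\chi(E)-\chi(T+E)-\chi(T)\le-1 .\qedhere
\end{equation}
\end{proof}

\subsection{Idea of proof of Theorem \ref{thm:main}}
By duality, $w_0+\delta$ is a sum of two codimensions: one of a space of functions, and one of a space of differential forms. We first measure both along $E$ instead of along the branches. Since $X$ is rational, each codimension then becomes the minimum of a quadratic function over an orthant of $L$. This leads to a model made of pairs of cycles $A\ge B$.

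The central step shrinks this model to the region $0\le A-B\le E$. In each pair of coordinates $(A_v,B_v)$ this region is a staircase, so the region is again a lattice of rank $|\cV|$. Its weight function is quadratic up to terms which depend on parities. These terms are exactly the ones produced by $(-2)$-vertices.

\subsection{Functions and forms}
For a divisor $\Delta$ on $Y$ set
$$\cO=\cO_{X,o},\qquad\cM=H^0(Y\setminus E,\Omega^2_Y(\Delta)),\qquad\cN=H^0(Y,\Omega^2_Y(\Delta)).$$
For $v\in\cV$, let $\vv_v(f)$ be the vanishing order of $f\in\cO$ along $E_v$. Let $\pp_v(\omega)$ be the pole order of $\omega\in\cM$ along $E_v$, as a section of $\Omega^2_Y(\Delta)$. For $y\in\bR^\cV$ put
\begin{equation}\label{eq:IJ}
I(y)=\{f\in\cO\mid\vv_j(f)\ge y_j\text{ for all }j\},\qquad J(y)=\{\omega\in\cM\mid\pp_j(\omega)\le y_j\text{ for all }j\},
\end{equation}
and define
\begin{equation}\label{eq:Q}
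Q_n=\{\,y\mid\dim\cO/I(y)+\dim\cM/J(y)\le n+\dim\cM/\cN\,\}.
\end{equation}
The space $I(y)$ depends only on $\lceil y\rceil$, and $J(y)$ only on $\lfloor y\rfloor$. Both can only grow when $y$ moves from an open cube to one of its faces. The sum of the codimensions tends to infinity with $y$. Hence $(Q_n)$ is a tower.

The following proposition is an instance of the Independence Theorem of N\'emethi and Schefler \cite{NS}. We include a direct proof.

\begin{prop}\label{prop:val}
For $\Delta=\tC$, the towers $S_n(C)$ and $Q_n$ are equivalent.
\end{prop}

\begin{proof}
We have $\cM=\operatorname{Hom}(I_C,\omega_X)$, where $I_C$ is the ideal of $C$. The residue map gives exact sequences
$$0\to\omega_X\to\cM\to\omega_C\to0,\qquad 0\to H^0(\Omega^2_Y)\to\cN\to H^0(\Omega^1_{\tC})\to0 .$$
Since $X$ is rational, $\omega_X=H^0(\Omega^2_Y)$. So $\cN$ consists of the forms whose residue is holomorphic on the normalization $\tC$, and $\dim\cM/\cN=\delta$.

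Let $\mathcal B$ be the set of branches. For $i\in\mathcal B$, let $\pp_i(\omega)$ be the pole order of the residue of $\omega$ on the $i$-th branch. For $\cD=\cV$, $\mathcal B$ or $\cV\sqcup\mathcal B$, define $Q^\cD_n\subset\bR^\cD$ by (\ref{eq:IJ}) and (\ref{eq:Q}), requiring the coordinates indexed by $\mathcal B$ to be nonnegative. In all three cases $\cN=\{\omega\mid\pp_j(\omega)\le0\text{ for }j\in\cD\}$, and $\pp_j(f\omega)=\pp_j(\omega)-\vv_j(f)$.

\emph{The projections $Q_n^{\cV\sqcup\mathcal B}\to Q_n^\cD$ are homotopy equivalences.} Fix $y\in Q_n^\cD$. Then $I(y)J(y)\subseteq\cN$. Hence $\pp_j(\omega)\le\vv_j(f)$ for all $f\in I(y)$ and $\omega\in J(y)$, also when $j\notin\cD$. For such $j$ put $z_j=\min\vv_j(I(y))$. Then $I(y,z)=I(y)$ and $J(y,z)=J(y)$, so $z$ lies in the fibre over $y$. For any $z'$ we have
$$I(y,z')=I(y,\max(z,z')),\qquad J(y,z')=J(y,\min(z,z')).$$
Both spaces grow as $z'$ moves linearly towards $z$. Thus the fibre is star-shaped, and Lemma \ref{lem:fibre} applies.

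\emph{The space $Q^{\mathcal B}_n$ equals $S_n(C)$.} The residue pairing makes $\omega_C/H^0(\Omega^1_{\tC})$ dual to $\overline{\cO}_C/\cO_C$. For an integral $\ell\ge0$, the space $J(\ell)/\cN$ is the annihilator of the functions on $\tC$ vanishing to order at least $\ell$. Therefore $\dim\cM/J(\ell)=\delta+\hh(\ell)-|\ell|$. So a cube with smallest vertex $\ell^-$ and largest vertex $\ell^+$ lies in $Q_n^{\mathcal B}$ if and only if
\begin{equation}\label{eq:cube}
w(\square):=\hh(\ell^+)+\hh(\ell^-)-|\ell^-|
\end{equation}
is at most $n$. This number is at least the value of $w_0$ at each vertex of the cube.

To see that it is attained, consider the directions $i$ of the cube. The coefficients of order $\ell^-_i$ on the corresponding branches are linear forms on $\cF(\ell^-)$. Choose a basis among them, and let $\ell$ be the vertex reached from $\ell^-$ in the chosen directions. Then $\hh(\ell)=\hh(\ell^+)=\hh(\ell^-)+|\ell-\ell^-|$, so $w_0(\ell)=w(\square)$.
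\end{proof}

\subsection{Pairs of cycles}
In this subsection $\Delta$ is admissible. For $A,B\in L$ put
$$W(A,B)=\chi(A)+\chi(B)-B\cdot\Delta .$$
Let $P_n\subset\bR^\cV\times\bR^\cV$ be the union of the cubes all of whose vertices satisfy $A\ge B$ and $W\le n$.

\begin{prop}\label{prop:pairs}
The towers $Q_n$ and $P_n$ are equivalent.
\end{prop}

\begin{proof}
For $\cL=\Omega^2_Y(\Delta)$, the function of Lemma \ref{lem:orthant} satisfies $\phi(-B)=\chi(B)-B\cdot\Delta$. Part b) of that lemma applies to $\cO_Y$ and, by (A1), to this $\cL$. It shows that $y\in Q_n$ if and only if $W(A,B)\le n$ for some cycles $B\le y\le A$.

Consider the tower
$$R_n=\{\,(y,A,B)\mid(A,B)\in P_n,\ \lceil B\rceil\le y\le\lfloor A\rfloor\,\}.$$
Its fibres over $P_n$ are nonempty boxes. Its fibre over $y$ is
$$S_n(W)\cap\{A\ge\lceil y\rceil,\ B\le\lfloor y\rfloor\}.$$
This is nonempty exactly for $y\in Q_n$. It is then contractible by Lemma \ref{lem:orthant} a), used in the coordinates $(A,-B)$. By Lemma \ref{lem:fibre}, both projections are homotopy equivalences.
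\end{proof}

For a cycle $Z\ge E$, let $P_n(Z)\subseteq P_n$ consist of the cubes whose vertices also satisfy $A-B\le Z$.

\begin{prop}\label{prop:strip}
The inclusion $P_n(E)\hookrightarrow P_n$ is a homotopy equivalence.
\end{prop}

\begin{proof}
We have $P_n(Z)=P_n$ for large $Z$. Let $Z>E$. By (A2) for $T=Z-E$, there is a vertex $v$ with
\begin{equation}\label{eq:choice}
Z_v\ge2\qquad\text{and}\qquad(Z+K-\Delta)\cdot E_v\le-1 .
\end{equation}
By induction, it suffices to show that $P_n(Z-E_v)\hookrightarrow P_n(Z)$ is a homotopy equivalence. We check this on the fibres of the projection which forgets $(A_v,B_v)$.

Fix an open cube $\square$ of the image. The fibre over it is the subcomplex of the plane spanned by the lattice points $(\alpha,\beta)$ with
$$0\le\alpha-\beta\le Z_v\qquad\text{and}\qquad\varphi(\alpha)+\psi(\beta)\le n .$$
Here $\varphi(\alpha)$ is the maximum of $\chi(A)$ over the vertices of $\square$, with $A_v=\alpha$. Similarly, $\psi(\beta)$ is the maximum of $\chi(B)-B\cdot\Delta$, with $B_v=\beta$.

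Let $\alpha-\beta=Z_v$. Take the largest $A$ and the smallest $B$ occurring in these maxima. Then $A-B\le Z$, with equality at $v$, so $(A-B)\cdot E_v\le Z\cdot E_v$. By (\ref{eq:step}),
\begin{align*}
W(A,B)-W(A-E_v,B)&=-1-(A+K)\cdot E_v,\\
W(A,B)-W(A,B+E_v)&=-1+(B+\Delta)\cdot E_v .
\end{align*}
By (\ref{eq:choice}), the sum of these two integers is at least $-1$. Hence one of them is nonnegative. It stays nonnegative at the other vertices of $\square$, where $A$ is smaller and $B$ is larger. Therefore
$$\varphi(\alpha-1)\le\varphi(\alpha)\qquad\text{or}\qquad\psi(\beta+1)\le\psi(\beta).$$

In the strip $0\le\alpha-\beta\le Z_v$, the point $(\alpha,\beta)$ is adjacent only to the square $[\alpha-1,\alpha]\times[\beta,\beta+1]$ and two of its sides. Suppose that the point belongs to the fibre and that the first inequality holds. Then the horizontal side belongs to the fibre. If the vertical side belongs to it, then so does the square, and we collapse the square from that side. We then collapse the horizontal side from $(\alpha,\beta)$. The case of the second inequality is symmetric.

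These collapses involve different cells for different points with $\alpha-\beta=Z_v$. What remains is the fibre of $P_n(Z-E_v)$.
\end{proof}

The strip $0\le A_v-B_v\le1$ is a staircase path, parametrized by $x_v=A_v+B_v$. Hence
\begin{equation}\label{eq:stair}
P_n(E)\cong S_n(\overline W),\qquad\text{where }\ \overline W(x)=W\big(\lceil x/2\rceil,\lfloor x/2\rfloor\big)\ \text{ for }x\in\bZ^\cV .
\end{equation}

\subsection{The $(-2)$-vertices}
Write a cycle of $\Gamma_\Delta$ as $l=(x,t)$. Here $x\in\bZ^\cV$, and $t$ lists the coefficients of the vertices added in steps (2) and (3) of Definition \ref{def:graph}. For an added vertex $j$ put
$$s_j=\begin{cases}x_u+x_v&\text{if $j$ lies on the edge }uv,\\ x_v-1&\text{if $j$ is a negative leaf at }v,\\ x_v&\text{if $j$ is any other leaf at }v.\end{cases}$$
With $\nu_v^-=\max(-\nu_v,0)$, the Euler number of $v$ is $-(b_v+a_v+\nu_v^-)$. Thus
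\begin{equation}\label{eq:chik}
\chi_{k_\Delta}(x,t)=\sum_v\Big(x_v+(b_v+a_v+\nu_v^-)\binom{x_v}2\Big)+\sum_j(t_j^2-t_js_j).
\end{equation}

\begin{lemma}\label{lem:min}
The tree $\Gamma_\Delta$ is negative definite, and $\min_t\chi_{k_\Delta}(x,t)=\overline W(x)$.
\end{lemma}

\begin{proof}
Complete the squares in the variables $t_j$ in the quadratic part of (\ref{eq:chik}). The remaining form is $\frac14\sum_vb_vx_v^2-\frac12\sum_{uv}x_ux_v$. It is positive definite because $\Gamma$ is negative definite.

Let $\rho(s)=\lfloor s^2/4\rfloor$, so that $\min_{t\in\bZ}(t^2-ts)=-\rho(s)$. For $A=\lceil x/2\rceil$ and $B=\lfloor x/2\rfloor$, separating even and odd values gives
$$\binom{A_v}2+\binom{B_v}2=\binom{x_v}2-\rho(x_v),\qquad B_v=2\rho(x_v)-\binom{x_v}2,$$
$$A_uA_v+B_uB_v=\rho(x_u+x_v)-\rho(x_u)-\rho(x_v).$$
Substituting these into $W$, we get
$$\overline W(x)=\sum_v\Big(x_v+(b_v+a_v)\binom{x_v}2-\nu_v\,\rho(x_v)\Big)-\sum_{uv}\rho(x_u+x_v).$$
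This is the minimum of (\ref{eq:chik}) over $t$. For the negative leaves one uses $\binom{x_v}2-\rho(x_v-1)=\rho(x_v)$.
\end{proof}

The last step is in the spirit of the Reduction Theorem of L\'aszl\'o and N\'emethi \cite{LN}. For $(-2)$-vertices it has a short proof.

\begin{prop}\label{prop:reduce}
The projection $(x,t)\mapsto x$ is a homotopy equivalence $S_n(\Gamma_\Delta,k_\Delta)\to S_n(\overline W)$.
\end{prop}

\begin{proof}
We forget the variables $t_j$ one at a time. At each stage the weight has the form $\Psi+t^2-ts$, where $t=t_j$, $s=s_j$, and $\Psi$ does not involve $t$. The projection maps its sublevel space into $S_n(\Psi-\rho(s))$. By convexity in $t$, the nonempty fibres are intervals. By Lemmas \ref{lem:fibre} and \ref{lem:min}, it remains to lift each cube $\square$ of $S_n(\Psi-\rho(s))$ with a single value of $t$.

The value $t=c$ minimizes $t^2-ts$ for all $s\in\{2c-1,2c,2c+1\}$. This settles every case but one: $s=x_u+x_v$ takes the three values $2c$, $2c+1$, $2c+2$ on $\square$.

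In that case, let $w_{\epsilon\eta}\le n$ be the maximum of $\Psi-\rho(s)$ on the face of $\square$ where $x_u$ and $x_v$ exceed their minima by $\epsilon,\eta\in\{0,1\}$. Since $\Gamma$ is a tree, $\Psi$ is the sum of two functions in disjoint sets of variables, one containing $x_u$ and the other $x_v$. Hence
$$w_{00}+w_{11}-w_{01}-w_{10}=2\rho(2c+1)-\rho(2c)-\rho(2c+2)=-1 .$$
So $w_{11}\le n-1$ or $w_{00}\le n-1$. The value $t=c$ is optimal except on the face $11$, where it misses the minimum by $1$. The same holds for $t=c+1$ and the face $00$. Thus one of these two values lifts $\square$.
\end{proof}

Propositions \ref{prop:pairs}, \ref{prop:strip} and \ref{prop:reduce}, together with (\ref{eq:stair}), use only projections and inclusions. These commute with the inclusions of the levels, so we have proved:

\begin{corollary}\label{cor:adm}
If $\Delta$ is admissible, then the towers $Q_n$ and $S_n(\Gamma_\Delta,k_\Delta)$ are equivalent.
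\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The tree is negative definite by Lemma \ref{lem:min}. The divisor $\tC$ is admissible by Lemma \ref{lem:adm}. Now combine Proposition \ref{prop:val} with Corollary \ref{cor:adm}.
\end{proof}

\section{Lattice cohomology and double points}\label{sec:double}

\subsection{}
Let $X=\bC^2$. Let $g$ be a reduced germ for which $Y$ is an embedded resolution. Write $\operatorname{div}g=D+\widetilde G$, where $D\in L$ and $\widetilde G$ is the strict transform. We call $g$ \emph{odd} if all coefficients of $D$ are odd. Put $X_g=\{z^2=g(x,y)\}$.

\begin{lemma}\label{lem:cover}
If $g$ is odd, then $X_g$ has a resolution with rational exceptional curves whose graph is given by steps (1)--(3) of Definition \ref{def:graph}, with $\widetilde G\cdot E_v$ in place of $|\nu_v|$.
\end{lemma}

\begin{proof}
The normalized pull-back of $X_g$ to $Y$ is a double cover branched along the normal crossing divisor $E+\widetilde G$. Its only singularities are $A_1$ points over the crossings. Resolving them creates the $(-2)$-curves. The curve $F_v$ over $E_v$ maps isomorphically onto $E_v$, and $E_v$ pulls back to $2F_v$ plus the adjacent $(-2)$-curves. Intersecting with $F_v$ gives $-b_v=2F_v^2+\kappa_v+\widetilde G\cdot E_v$.
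\end{proof}

\begin{prop}\label{prop:branched}
For a plane curve $C$, the manifold $M_C$ is the link of $X_g$ for an odd germ $g$. Thus it is the double cover of $S^3$ branched along an algebraic link.
\end{prop}

\begin{proof}
Let $\widetilde G$ consist of $|\nu_v|$ transversal discs at generic points of each $E_v$, and let $g$ define its image. Then
$$D\cdot E_v=-|\nu_v|\equiv\kappa_v-b_v=E\cdot E_v\pmod 2 .$$
The lattice $L$ is unimodular, so $D\equiv E\pmod 2$. Now apply Lemma \ref{lem:cover}.
\end{proof}

We need the following description of the analytic lattice cohomology $\bH^*_{an}$ of \cite{ANsurf}, due to N\'emethi and Schefler \cite{NS}. Let $\cN\subseteq\cM$ be a submodule of finite codimension cut out by finitely many valuations. Up to equivalence, the tower (\ref{eq:Q}) does not depend on these valuations. It depends only on $\cM/\cN$ as a module over $\cO/\operatorname{Ann}(\cM/\cN)$. For a normal surface singularity $X'$ with rational homology sphere link and resolution $\widetilde X'$, the tower of $H^0(\widetilde X',\Omega^2)\subseteq\omega_{X'}$ computes $\bH^*_{an}(X',o)$.

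\begin{theorem}\label{thm:double}
If $g$ is odd, then the link of $X_g$ is a rational homology sphere, and $\bH^*_{an}(X_g,o)$ is isomorphic to the topological lattice cohomology of $X_g$ in the canonical spin$^c$ structure.
\end{theorem}

\begin{proof}
Let $\widetilde X_g$ be the resolution of Lemma \ref{lem:cover}. Its graph is a tree of rational curves. Put $\Delta=(E-D)/2$, so that $2\Delta\sim E+\widetilde G$. For this divisor $\nu_v=\widetilde G\cdot E_v\ge0$. Hence $\Gamma_\Delta$ is the graph of $\widetilde X_g$, and $k_\Delta$ is its canonical class.

Since $A_1$ points are rational, the direct image of $\Omega^2_{\widetilde X_g}$ on $Y$ is $\Omega^2_Y\oplus\Omega^2_Y(\Delta)$. So Grauert--Riemenschneider vanishing on $\widetilde X_g$ gives (A1). By (\ref{eq:TE}) and Artin's criterion, for $T>0$ we have
$$2\,T\cdot(T+E+K-\Delta)=T\cdot(T+E+K)+T\cdot(T+K)-T\cdot\widetilde G<0 .$$
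Thus $\Delta$ is admissible.

The module $\omega_{X_g}/H^0(\Omega^2_{\widetilde X_g})$ is generated by $dx\wedge dy/z$, so it is annihilated by $z$. The summand $\Omega^2_Y$ contributes nothing to it. It is therefore isomorphic to the module $\cM/\cN$ of the divisor $\Delta$. Hence $(Q_n)$ computes $\bH^*_{an}(X_g,o)$, and Corollary \ref{cor:adm} finishes the proof.
\end{proof}

\begin{corollary}
Let $C$ be a plane curve with $\nu_v\ge0$ for all $v$, and let $g$ be as in Proposition \ref{prop:branched}. Then
$$\bH^*(C,o)\cong\bH^*(\Gamma_C,k_C)\cong\bH^*_{an}(X_g,o),$$
and $\mathfrak s_C$ is the canonical spin$^c$ structure of the link of $X_g$.
\end{corollary}

\noindent The hypothesis holds for every curve with smooth branches if we blow up only points of its strict transforms. Indeed, no crossing of exceptional curves is then blown up, so $b_v\ge\kappa_v$.

\section{Lattice cohomology and the embedded topological type}

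\subsection{}
In this section we prove the following theorem.

\begin{theorem}\label{thm:torelli}
Let $C_1$ and $C_2$ be plane curve germs with smooth branches and with $\bH^*(C_1,o)\cong\bH^*(C_2,o)$. Suppose that the multiplicity $m$ and the delta invariant $\delta$ of $C_1$ satisfy $\delta<\binom m2+\frac m4$. Then $C_1$ and $C_2$ have the same embedded topological type.
\end{theorem}

\noindent We refine the Euler characteristics of the spaces $S_n$ by a second variable. The refined polynomial turns out to be irreducible, which lets us follow it through the blow-ups.

\subsection{A blow-up formula}
Let $C$ be the union of the graphs of $m$ distinct series $y_i(x)\in\bC\{x\}$. We allow the values $y_i(0)$ to differ, so $C$ may be a multigerm. Define $\cF$ and $\hh$ using the image $\cO_C$ of $\bC\{x\}[y]$ in $\bC\{x\}^m$. With $\one=(1,\dots,1)$, put
$$e(\ell)=\hh(\ell)-\hh(\ell-\one)=\dim\cO_C/(\cF(\ell)+x\cO_C).$$
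This function is non-decreasing and takes values in $[0,m]$. With $w$ as in (\ref{eq:cube}), define
$$G_C(t)=\sum_{\square\subset\bR^m}(-1)^{\dim\square}\,q^{w(\square)}\,t^{e(\ell^+)}\ \in\ \bZ((q))[t].$$
It has the following properties.
\begin{enumerate}
\item The polynomial of a multigerm is the product of the polynomials of its germs, since $\hh$ is additive. For a single branch $\hh(\ell)=\max(\ell,0)$, and $G_C=1$.
\item For a germ, $G_C(1)=(1-q)\sum_n\chi_{top}(S_n(C))\,q^n$. Indeed, raising negative coordinates to $0$ does not increase $w$.
\item The coefficient of $t^i$ is also the sum of $(-1)^{\dim\square}q^{w(\square)}$ over the cubes with $e(\ell^-+\one)=m-i$.
\end{enumerate}
To see (3), use the Gorenstein symmetry $\hh(c-\ell)=\hh(\ell)-|\ell|+\delta$, where $c$ is the conductor (see e.g.\ \cite{GN}). It gives $w(c-\square)=w(\square)$ and $e(c-\ell)=m-e(\ell+\one)$.

Put $\sigma(a)=a(a+1-m)$. Let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise. Define a linear operator on polynomials of degree at most $m$ in $t$ by
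\begin{equation}\label{eq:theta}
\Theta_m(t^i)=q^{\sigma(i)}t^i+\sum_a\big([i<a]-[m-i<a]\big)\,q^{\sigma(a)}\big(1-q^{m-i-a}\big)\,t^a .
\end{equation}

\begin{prop}\label{prop:blowup}
Let $C$ be a germ at the origin, and let $C'$ be its blow-up, given by the series $y_i/x$. Then $G_C=\Theta_m(G_{C'})$.
\end{prop}

\begin{proof}
Primes refer to $C'$. We first claim that, for $a\ge0$,
\begin{equation}\label{eq:hblow}
\hh(\ell+a\one)=\binom{a+1}2+\hh'(\ell)\qquad\text{whenever }\ e'(\ell)-1\le a\le e'(\ell+\one).
\end{equation}
Let $\mathfrak m=(x,y)$, and let $\mathcal I\subseteq\bC\{x\}[y]$ be the preimage of $\cF(\ell+a\one)$. If $\mathcal I\not\subseteq\mathfrak m^a$, then $\mathcal I$ contains an element of order exactly $a-1$. Its quotient by $x^{a-1}$ lies in $\cF'(\ell+\one)$, and modulo $x$ it is a nonzero polynomial of degree less than $a$ in $y/x$. This contradicts $a\le e'(\ell+\one)$. So $\mathcal I\subseteq\mathfrak m^a$.

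The module $x^{-a}\mathfrak m^a$ contains $1,y/x,\dots,(y/x)^a$. Since $e'(\ell)\le a+1$, it surjects onto $\cO_{C'}/\cF'(\ell)$ by Nakayama's lemma. The kernel is $x^{-a}\mathcal I$, which proves (\ref{eq:hblow}).

Every lattice point can be written uniquely as $\ell+a\one$ with $e'(\ell)\le a\le e'(\ell+\one)$, because $e'$ is non-decreasing. In this case $e(\ell+a\one)=a$. For $a\ge1$ this follows from (\ref{eq:hblow}) for $a$ and $a-1$, while for $a=0$ we have $\hh(\ell)=\hh'(\ell)=0$.

For a cube $\square$ write $e^-=e'(\ell^-)$, $e^+=e'(\ell^+)$ and $e^*=e'(\ell^-+\one)$. Then $e^-\le e^+\le e^*$. Every cube is uniquely of the form $\square+a\one$ with $e^-\le a\le e^*$. By (\ref{eq:hblow}), its monomial in $G_C$ is
$$q^{\sigma(a)+w'(\square)}\,t^a\quad\text{if }e^+\le a\le e^*,\qquad\qquad q^{\sigma(a)+a+1+w'(\square)-e^+}\,t^{a+1}\quad\text{if }e^-\le a<e^+ .$$
In the second case the top vertex is written as $(\ell^+-\one)+(a+1)\one$.

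Let $G_{C'}=\sum g_it^i$, and fix $a$. The first condition has indicator $[e^+\le a]-[e^*<a]$. By property (3), the signed sum of $q^{w'}$ over these cubes is
$$\sum_ig_i\big([i\le a]-[m-i<a]\big).$$
The second condition has indicator $[e^-\le a]-[e^+\le a]$. Note that $e^-(\square)=e^*(\square-\one)$ and $w'(\square)-e^+=w'(\square-\one)+e^--m$. So the signed sum of $q^{w'-e^+}$ over these cubes is
$$\sum_ig_i\,q^{-i}\big([m-i\le a]-[i\le a]\big).$$
Now sum over $a$ and use $\sigma(a)+a+1=\sigma(a+1)+m-(a+1)$. The result is (\ref{eq:theta}).
\end{proof}

\begin{example}
A node has $G_C=\Theta_2(1)=1+(1-q)t$. The curve of Example \ref{ex:graphs} b) blows up to two nodes, so $G_C(1)=7q^{-2}-8q^{-1}+4-2q$. Thus $\chi_{top}(S_{-1})=-1$. In particular, the higher lattice cohomology of this curve, and of its double point, is nonzero.
\end{example}

\subsection{Irreducibility}

\begin{lemma}\label{lem:eis}
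Let $C$ be a germ with $m\ge2$ smooth branches. Then $G_C\in\bZ[q^{\pm1}][t]$ has constant term $1$ and degree $m-1$ in $t$. It is irreducible over $\mathbb Q(q)$, and all its exponents of $q$ lie in $[-\delta,\delta]$.
\end{lemma}

\begin{proof}
We use induction on $\delta=\binom m2+\delta(C')$, and we prove two more statements along the way. First, $G_C\equiv1$ modulo $1-q$. Second, the leading coefficient of $G_C$ is $(1-q)u$ with $u(1)>0$.

By induction and property (1), $G_{C'}$ has constant term $1$ and is congruent to $1$. Its degree is at most $m-1$, with equality only if $C'$ is a single germ.

Consider (\ref{eq:theta}) for $0\le i\le m-1$. We have $\Theta_m(1)\equiv1$, and only $\Theta_m(1)$ has a constant term. No term has degree greater than $m-1$. The monomial $t^{m-1}$ occurs only for $i=0$, with coefficient $1-q$, and for $i=m-1$, with coefficient $q^{2-m}$. This proves the claims on the constant term and the degree, and the two additional statements. The reversed polynomial of $G_C$ is therefore Eisenstein at $1-q$.

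The exponents of $q$ in $\Theta_m(t^i)$ are $\sigma(a)$ with $0\le a\le m-1$, and $a(a-m)+m-i$ with $1\le a\le m-1$. They all lie in $[-\binom m2,1]$, which gives the last claim.
\end{proof}

\begin{prop}\label{prop:complete}
The polynomial $G_C$ determines the embedded topological type of a germ $C$ with smooth branches.
\end{prop}

\begin{proof}
The degree of $G_C$ gives $m$. In $\Theta_m(t^i)$, the coefficient of $t^i$ is a power of $q$, and all other monomials $t^a$ satisfy $|2a-m|<|2i-m|$. So $\Theta_m$ is injective, and we know $G_{C'}$. By Lemma \ref{lem:eis}, its irreducible factors, normalized to have constant term $1$, are the polynomials of the singular points of $C'$. By induction on $\delta$, we know the types of these points. This gives the intersection numbers of the branches of $C$, which determine the type of a curve with smooth branches.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
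The lattice cohomology of a plane curve determines its delta invariant \cite{ANcurve} and its multiplicity \cite{KNS}. So both blow-ups have the same delta invariant $d=\delta-\binom m2<m/4$. By Lemma \ref{lem:eis},
$$G_{C_1'}-G_{C_2'}=\sum_{i=1}^d\gamma_it^i,$$
where the exponents of $q$ in each $\gamma_i$ lie in $[-d,d]$.

Put $\theta_i=\Theta_m(t^i)|_{t=1}$. By property (2) and Proposition \ref{prop:blowup}, $\sum_i\gamma_i\theta_i=0$. For $i\le d$, formula (\ref{eq:theta}) shows that $\theta_i$ has degree $\sigma(i)+1$ in $q$: the top terms come from $a=i+1$ and $a=m-1-i$, with the same sign. For $i<j\le d$ we have
$$\sigma(i)-\sigma(j)=(j-i)(m-1-i-j)\ge m-2d>2d .$$
Hence the first nonzero product $\gamma_i\theta_i$ would have larger degree than all later ones, which is impossible. So all $\gamma_i$ vanish and $G_{C_1}=G_{C_2}$. Proposition \ref{prop:complete} finishes the proof.
\end{proof}

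For a reduced germ $f$ of multiplicity $m\ge2$ which is not tangent to $\{x=0\}$, put
$$f^{(j)}=f(x^{m!},y)\,(x^j-y^j).$$

\begin{corollary}\label{cor:stable}
Let $f$ be as above, and let $j$ be large enough in terms of $f$. If $g$ is another such germ of multiplicity $m$, and if $f^{(j)}$ and $g^{(j)}$ have isomorphic lattice cohomology, then $f$ and $g$ have the same embedded topological type.
\end{corollary}

\begin{proof}
The curves $f^{(j)}$ and $g^{(j)}$ have smooth branches and multiplicity $m+j$. The delta invariant of the blow-up of $f^{(j)}$ does not depend on $j$. So Theorem \ref{thm:torelli} applies for large $j$. The branches of $f(x^{m!},y)$ are the ones with a common tangent. Their intersection numbers, divided by $m!$, are the contact orders of the Puiseux roots of $f$. These form the Kuo--Lu tree of $f$, which determines the topological type, see \cite{Pa}.
\end{proof}

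\section{Lattice cohomology and the graded root}

\subsection{}
It is conjectured in \cite[subsection 3.3]{KS} that $\bH^0(C,o)$ determines the graded root of every curve singularity. The same subsection shows that this fails for abstract roots, by grouping four leaves as $3+1$ or as $2+2$. Both groupings occur for curves.

\begin{prop}
There are two irreducible curve singularities with isomorphic lattice cohomology and non-isomorphic graded roots.
\end{prop}

\begin{proof}
Take the monomial curves with semigroups
$$\{0,8,10,12,13\}\cup\bZ_{\ge16}\qquad\text{and}\qquad\{0,8,10,11,14\}\cup\bZ_{\ge16}.$$
In both cases $w_0(0)=0$ and $w_0(\ell)=2-\ell$ for $1\le\ell\le8$, and $w_0$ increases from $\ell=16$ on. The values on $[8,16]$ are
$$-6,-5,-6,-5,-6,-5,-4,-5,-6\qquad\text{and}\qquad-6,-5,-6,-5,-4,-5,-6,-5,-6 .$$
So $S_{-6}$ consists of four points, $S_{-5}$ has two components, and the towers agree from level $-4$ on. In both cases the restriction maps $H^0(S_{-4})\to H^0(S_{-5})\to H^0(S_{-6})$ are split injections $\bZ\to\bZ^2\to\bZ^4$. Hence the modules are isomorphic. The two components of $S_{-5}$ contain $3$ and $1$ of the four points in the first case, and $2$ and $2$ in the second. Hence the roots differ.
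\end{proof}

\end{document}
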